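\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\BB}{\mathrm{B}^2}
\newcommand{\HH}{\mathrm{H}^2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Weak decomposition of Wiener functionals]{A short proof of the weak decomposition theorem for Wiener functionals}
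\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le\~ao and Ohashi split a Wiener functional of finite energy into a Brownian martingale and a remainder orthogonal to the Brownian motion, and obtain both parts as weak limits along a random walk skeleton. We give a short, self-contained proof based on conditional independence, It\^o's representation theorem and the classical martingale inequalities. Existence and uniqueness of the decomposition are proved in the published generality. The convergence assertion needs a correction: under the published hypotheses it holds if and only if the functional has continuous paths, and an example shows that those hypotheses allow jumps. The convergence of the discrete stochastic derivative comes as a by-product.
\end{abstract}

\maketitle

\section{Introduction}

A classical way to decompose an irregular process is to discretize it, take the Doob--Meyer decomposition of each approximation, and pass to the limit. Graversen and Rao \cite{GR} did this for processes of finite energy, and Coquet, Jakubowski, M\'emin and S{\l}omi\'nski \cite{CJMS} related the uniqueness of the limit to weak Dirichlet processes. Le\~ao and Ohashi \cite{LO} discretize space and filtration instead of time. They observe a Brownian motion $B$ whenever it has moved by $2^{-k}$, as in Knight's construction \cite{Kn}, and project a Wiener functional $X$ on these observations. The result is a special semimartingale
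\[
\delta^kX=X_0+M^{k,X}+N^{k,X}.
\]
Their main result \cite[Theorem 3.1]{LO} assumes that $X$ has finite energy, that a covariation $\langle X,B\rangle^\delta$ exists, and that $\delta^kX\to X$ weakly in the space $\BB$ of processes with square-integrable supremum. It asserts that there is a unique square-integrable Brownian martingale $M^X$ such that
\begin{equation}\label{dec}
X=X_0+M^X+N^X,\qquad \langle N^X,B\rangle^\delta=0,
\end{equation}
and that
\begin{equation}\label{conv}
M^{k,X}\to M^X\quad\text{and}\quad N^{k,X}\to N^X\qquad\text{weakly in }\BB.
\end{equation}

The argument of \cite{LO} is completed in the corrigendum \cite{LOc}. It uses the section theorem, weak compactness in $\mathrm H^1$, a theorem of Mokobodzki, weak convergence of filtrations, optional stochastic integrals and a limit theorem for stochastic integrals. Le\~ao, Ohashi and Simas \cite{LOS} later extended the scheme to several dimensions and to other discrete structures.

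The purpose of this note is to prove the theorem without any of these tools. One point must be made first: \emph{as published, assertion \eqref{conv} is false}. Each $N^{k,X}$ is continuous, so \eqref{conv} forces $X$ to be continuous, whereas the hypotheses allow jumps (Example~\ref{ex}). We prove \eqref{dec} for every $X$ covered by \cite{LO}, and \eqref{conv} for every continuous one, that is, in every case in which it is true. In \cite{LOS} continuity is part of the definition of a Wiener functional, and with that definition the published statement holds unchanged.

The proof has four steps.
\begin{enumerate}
\item The discrete covariation is within $O(2^{-k})$ of the time integral of the discrete derivative. This gives a process $H$, and we set $M^X=\int H\,dB$.
\item For a Brownian martingale, the discrete covariation is the conditional expectation of an ordinary Riemann sum. This gives \eqref{dec}, and replaces the main lemma of \cite{LOc}.
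\item Testing against elementary It\^o integrals gives $M^{k,X}_T\to M^X_T$ weakly in $L^2$.
\item The process $M^{k,X}$ agrees at the observation times with the Brownian martingale that has the same terminal value. If $X$ is continuous, it moves little between these times. This gives \eqref{conv}.
\end{enumerate}

Several ingredients come from \cite{LO}. The discrete derivative is compared with the covariation in their Section 4, after the main theorem; we make the comparison quantitative and use it first. Identity \eqref{jump} below is implicit in their Lemma 3.1, and the Brownian martingale of the last step appears in their Section 3. Testing against elementary integrals and separating small from large jumps are standard devices. No result of \cite{LO,LOc,LOS} is used in our proofs.

Section~\ref{s2} describes the skeleton. Section~\ref{s3} contains the four steps, the theorem and the example. Section~\ref{s4} records the consequence for the stochastic derivative.

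\section{Preliminaries}\label{s2}

Let $B$ be a standard Brownian motion with augmented filtration $\FF=(\F_t)$, and fix $0<T<\infty$. All $\sigma$-algebras are completed, and $\|\cdot\|_2$ is the norm of $L^2=L^2(\F_\infty)$. As in \cite{LOc}, $\BB$ is the Banach space of c\`adl\`ag $\FF$-adapted processes $Y$ on $[0,T]$ with $Y^*:=\sup_{t\le T}|Y_t|\in L^2$, and $\HH$ is the subspace of martingales starting from zero. Elements of $\HH$ are continuous, and we extend them as constants after $T$.

The weak topology of $\BB$ is given by the functionals
\[
\varphi(Y)=\E\Big[\int_0^TY_{s-}\,dV_s+\int_0^TY_s\,dV'_s\Big],
\]
where $V$ is predictable, $V'$ is optional, and both have square-integrable total variation. These are all the continuous linear functionals \cite[Chapter VII]{DM}. In particular, for each $\varphi$ there is $v\ge0$ in $L^2$ such that
\begin{equation}\label{dual}
|\varphi(Y)|\le\E[vY^*],\qquad Y\in\BB.
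\end{equation}

For $k\ge1$ put $\eps=2^{-k}$, $T_0=0$ and
\[
T_n=\inf\{t>T_{n-1}:|B_t-B_{T_{n-1}}|=\eps\},\qquad
\tau_n=T_n-T_{n-1},\qquad b_n=B_{T_n}-B_{T_{n-1}}.
\]
The dependence on $k$ is usually left out of the notation. By the strong Markov property, the pairs $(\tau_j,b_j)_{j>n}$ are i.i.d.\ and independent of $\F_{T_n}$. By symmetry and scaling, $b_n=\pm\eps$ is centred and independent of $\tau_n$, and $\tau_n$ has a density, with $\E\tau_n=\eps^2$ and $\E\tau_n^2=\frac53\eps^4$.

Let $\fl t$ be the largest $T_n\le t$, and set $A^k_t=B_{\fl t}$, so that $|A^k-B|\le\eps$. We write $\FF^k=(\F^k_t)$ for the natural filtration of $A^k$, and
\[
\G_n=\sigma(\tau_j,b_j;\ j\le n),\qquad P_k=\E[\,\cdot\,|\F^k_\infty].
\]
Thus $\G_n\subset\F^k_{T_n}\subset\F_{T_n}$ and $\F^k_\infty=\bigvee_n\G_n$.

The $T_n$ are the successive times at which $B$ reaches a point of $2^{-k}\mathbb Z$ other than the last one visited. The same rule applied to $A^{k+1}$ gives the same times. Hence the grids $\{T_n\}$ and the filtrations $\FF^k$ increase with $k$. Since $A^k\to B$, martingale convergence gives
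\begin{equation}\label{levy}
\E[g|\F^k_t]\to\E[g|\F_t]\quad\text{in }L^2,\qquad g\in L^2,\ 0\le t\le\infty.
\end{equation}
The union of the grids is dense, because $B$ is constant on no interval. So their mesh on $[0,T]$ tends to zero a.s., and by dominated convergence
\begin{equation}\label{mod}
\omega_k(Y):=\sup_{t\le T}|Y_t-Y_{\fl t}|\to0\quad\text{in }L^2\qquad\text{for every continuous }Y\in\BB.
\end{equation}

\begin{lemma}\label{ci}
Let $U$ be integrable and $n\ge0$.
\begin{enumerate}
\item[(i)] If $U$ is $\F_{T_n}$-measurable, then $P_kU=\E[U|\G_n]$.
\item[(ii)] If $U$ is $\F^k_\infty$-measurable, then $\E[U|\F_{T_n}]=\E[U|\G_n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\F^k_\infty=\G_n\vee\sigma(\tau_j,b_j;\ j>n)$, and the last $\sigma$-algebra is independent of $\F_{T_n}\supset\G_n$. Hence $\F^k_\infty$ and $\F_{T_n}$ are conditionally independent given $\G_n$, which is what (i) and (ii) say.
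\end{proof}

\begin{definition}
A \emph{Wiener functional} is an $\FF$-optional process $X$ such that $X_{T_n}$ is integrable for all $k$ and $n$. Its projection is\footnote{This is the formula of \cite{LOc}. The one printed in \cite{LO} has a superfluous $X_0$ after time $T_1$.}
\[
\delta^kX_t=\sum_{n\ge0}\E[X_{T_n}|\G_n]\,\one_{\{T_n\le t<T_{n+1}\}},\qquad 0\le t\le T.
\]
\end{definition}

Let $\xi_n$ be the jump of $\delta^kX$ at $T_n$, with $\xi_n=0$ on $\{T_n>T\}$. Lemma~\ref{ci}(i), applied at $T_n$ and at $T_{n-1}$, gives
\begin{equation}\label{jump}
\xi_n=P_k\big[(X_{T_n}-X_{T_{n-1}})\one_{\{T_n\le T\}}\big],\qquad n\ge1.
\end{equation}

\subsection{Compensated sums}
We recall the compensator formula for marked point processes \cite{Ja}. If $\zeta_n$ is integrable and $\G_n$-measurable, then the $\FF^k$-compensator of $\zeta_n\one_{\{T_n\le t\}}$ is
\[
\int_0^t\one_{\{T_{n-1}<s\le T_n\}}\,\E[\zeta_n|\G_{n-1},T_n=s]\,h(s-T_{n-1})\,ds,
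\]
where $h$ is the hazard rate of $\tau_1$. It is continuous, and it vanishes for $\zeta_n=b_n$. Since $|A^k-B|\le\eps$, it follows that $A^k$ is a square-integrable $\FF^k$-martingale on $[0,T]$.

Call $\zeta=(\zeta_n)_{n\ge1}$ \emph{admissible} if each $\zeta_n$ is $\G_n$-measurable and vanishes on $\{T_n>T\}$, and $\sum_n\E\zeta_n^2<\infty$. Let $I(\zeta)_t$ be $\sum_n\zeta_n\one_{\{T_n\le t\}}$ minus its compensator. Then $I$ is linear, and by continuity of the compensator
\begin{equation}\label{br}
[I(\zeta),I(\zeta)]_t=\sum_n\zeta_n^2\one_{\{T_n\le t\}},\qquad
[I(\zeta),A^k]_t=\sum_n\zeta_nb_n\one_{\{T_n\le t\}}.
\end{equation}
So $I(\zeta)$ is a square-integrable $\FF^k$-martingale, constant after $T$. If $\xi=(\xi_n)$ is admissible, the canonical decomposition of $\delta^kX$ is given by
\[
M^{k,X}=I(\xi),\qquad N^{k,X}=\delta^kX-X_0-M^{k,X},
\]
and $N^{k,X}$ is continuous.

\section{Weak decomposition}\label{s3}

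\begin{definition}
The \emph{energy} of a Wiener functional $X$ is $\En(X)=\sup_k\sum_n\E\xi_n^2$. Put
\[
C^k_t=[\delta^kX,A^k]_t=\sum_n\xi_nb_n\one_{\{T_n\le t\}}.
\]
The \emph{$\delta$-covariation} $\langle X,B\rangle^\delta$ exists if $C^k_t$ has a weak limit $\langle X,B\rangle^\delta_t$ in $L^1$ for every $t\in[0,T]$.
\end{definition}

The $\delta$-covariation is linear in $X$ and vanishes on constants. If $\En(X)<\infty$, then \eqref{br} gives
\begin{equation}\label{en}
\|M^{k,X}_T\|_2^2\le\En(X),\qquad [M^{k,X},A^k]=C^k.
\end{equation}

\subsection{Identifying the covariation}
Let $\lambda$ be Lebesgue measure on $[0,T]$. The \emph{discrete derivative} of $X$ is the $\FF$-predictable process
\[
\D^k_tX=\sum_{n\ge1}d_n\one_{\{T_n<t\le T_{n+1}\}},\qquad d_n=\xi_n/b_n.
\]

\begin{proposition}\label{p1}
Suppose that $\En(X)<\infty$ and that $\langle X,B\rangle^\delta$ exists. Then $\D^kX$ converges weakly in $L^2(\lambda\times\PP)$ to a predictable process $H$, and $\langle X,B\rangle^\delta_t=\int_0^tH_s\,ds$ for every $t\in[0,T]$.
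\end{proposition}

\begin{proof}
The variable $d_n$ is $\G_n$-measurable, $\tau_{n+1}$ is independent of $\G_n$, and $\sum_n\E d_n^2\le\eps^{-2}\En(X)$. Therefore
\[
\E\int_0^T|\D^k_sX|^2\,ds\le\sum_n\E[d_n^2\tau_{n+1}]\le\En(X).
\]
Since $\xi_nb_n=\eps^2d_n$,
\[
\int_0^t\D^k_sX\,ds-C^k_t=\sum_nd_n(\tau_{n+1}-\eps^2)\one_{\{T_n\le t\}}-\sum_nd_n(T_{n+1}-t)\one_{\{T_n\le t<T_{n+1}\}}.
\]
The first sum has orthogonal terms, and the second has at most one nonzero term. So each has second moment at most $\sum_n\E d_n^2\,\E\tau_{n+1}^2\le\frac53\eps^2\En(X)$. Consequently
\[
\E\Big[g\int_0^t\D^k_sX\,ds\Big]\to\E\big[g\langle X,B\rangle^\delta_t\big],\qquad g\in L^\infty,\ t\le T.
\]
The functions $g\one_{[0,t]}$ span a dense subspace of $L^2(\lambda\times\PP)$, so the bounded sequence $\D^kX$ has a weak limit $H$, with the stated integrals. The predictable processes form a closed subspace, so $H$ is predictable.
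\end{proof}

\begin{proposition}\label{p2}
If $W\in\HH$, then $\langle W,B\rangle^\delta$ exists and equals $[W,B]$.
\end{proposition}

\begin{proof}
Fix $t\le T$ and let $S_k=\sum_n(W_{T_n}-W_{T_{n-1}})b_n\one_{\{T_n\le t\}}$. Integration by parts on each interval $[T_{n-1},T_n]$ gives
\[
S_k=[W,B]_{\fl t}+L_{\fl t},\qquad
L=\int_0^\cdot(W_s-W_{\fl s})\,dB_s+\int_0^\cdot(B_s-B_{\fl s})\,dW_s.
\]
By Doob's inequality, $\|L^*\|_2\le2\sqrt T\,\|\omega_k(W)\|_2+2\eps\|W_T\|_2$. Applying \eqref{mod} to $W$ and to $[W,B]\in\BB$, we get $S_k\to[W,B]_t$ in $L^2$.

The $b_n$ and $T_n$ are $\F^k_\infty$-measurable, so \eqref{jump} shows that $[\delta^kW,A^k]_t=P_kS_k$. As $P_k$ is a contraction, \eqref{levy} gives $P_kS_k\to[W,B]_t$ in $L^2$.
\end{proof}

\subsection{Convergence of the martingale parts}
In this subsection $X$ and $H$ are as in Proposition~\ref{p1}. We write $M=\int_0^\cdot H_s\,dB_s\in\HH$ and $M^k=M^{k,X}$.

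\begin{proposition}\label{p3}
For every $t\in[0,T]$, $M^k_t\to M_t$ weakly in $L^2$.
\end{proposition}

\begin{proof}
Let $r<s\le T$, let $\gamma$ be bounded and $\F^j_r$-measurable for some $j$, and put $g=\gamma(B_s-B_r)$. For $k\ge j$, \eqref{en} and Proposition~\ref{p1} give
\[
\E[M^k_T\,\gamma(A^k_s-A^k_r)]=\E[\gamma(C^k_s-C^k_r)]\to\E\Big[\gamma\int_r^sH_u\,du\Big]=\E[M_Tg].
\]
Since $|g-\gamma(A^k_s-A^k_r)|\le2\eps\|\gamma\|_\infty$, it follows that $\E[M^k_Tg]\to\E[M_Tg]$. By It\^o's representation theorem and \eqref{levy}, such $g$ span a dense subspace of the centred variables in $L^2(\F_T)$. The $M^k_T$ form a bounded sequence in that space, so $M^k_T\to M_T$ weakly.

Finally, for $t\le T$ and any $g\in L^2$, \eqref{levy} gives
\[
\E[M^k_tg]=\E\big[M^k_T\,\E[g|\F^k_t]\big]\to\E\big[M_T\,\E[g|\F_t]\big]=\E[M_tg].\qedhere
\]
\end{proof}

To pass from fixed times to $\BB$, we control the oscillation between observation times,
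\[
\osc(Y)=\sup_{n\ge1}\ \sup_{T_{n-1}\le t\le T_n}|Y_t-Y_{T_{n-1}}|.
\]
We use the Burkholder--Davis--Gundy inequality \cite[Chapter VII]{DM}: for $p\ge1$ and any local martingale $Y$ starting from zero, $\E\sup_t|Y_t|^p\le c_p\E[Y,Y]_\infty^{p/2}$.

\begin{lemma}\label{osc}
There is a universal constant $c$ such that, for admissible $\zeta$ with $\sum_n\E\zeta_n^2\le e$ and for $\eta>0$,
\[
\E\osc(I(\zeta))\le c\,(\eta^2e)^{1/4}+c\,e^{1/2}\,\PP\big(\sup\nolimits_n|\zeta_n|>\eta\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\zeta'_n=\zeta_n\one_{\{|\zeta_n|\le\eta\}}$, $Y'=I(\zeta')$ and $Y''=I(\zeta-\zeta')$. By \eqref{br}, the martingale $Y'_{t\wedge T_n}-Y'_{t\wedge T_{n-1}}$ has total quadratic variation $|\zeta'_n|^2$. Apply the inequality with $p=4$ to each of these martingales and sum over $n$:
\[
\E\osc(Y')^4\le c_4\sum_n\E|\zeta'_n|^4\le c_4\,\eta^2e.
\]
With $p=1$, it gives
\[
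\E\osc(Y'')\le2\,\E\sup_t|Y''_t|\le2c_1\E\Big[\Big(\sum_n\zeta_n^2\Big)^{1/2}\one_{\{\sup_n|\zeta_n|>\eta\}}\Big].
\]
Since $\osc(I(\zeta))\le\osc(Y')+\osc(Y'')$, H\"older's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{p4}
If moreover $X$ is continuous and belongs to $\BB$, then $M^k\to M$ weakly in $\BB$.
\end{proposition}

\begin{proof}
By \eqref{jump}, $\sup_n|\xi_n|\le P_k\omega_k(X)$, which tends to zero in $L^2$ by \eqref{mod}. Apply Lemma~\ref{osc} to $\xi$, let $k\to\infty$ and then $\eta\to0$. We obtain $\E\osc(M^k)\to0$.

Let $Z^k_t=\E[M^k_T|\F_t]$. By Doob's inequality, $U\mapsto\E[U|\F_\cdot]$ is a bounded linear map from $L^2$ to $\BB$. So $Z^k\to M$ weakly in $\BB$ by Proposition~\ref{p3}, and it remains to show that $Z^k-M^k\to0$ weakly.

By Lemma~\ref{ci}(ii), $Z^k_{T_n}=\E[M^k_T|\F_{T_n}]$ is $\G_n$-measurable. It therefore equals $\E[M^k_T|\F^k_{T_n}]=M^k_{T_n}$. On the event $\{T_{n-1}\le t<T_n\}\in\F_t$, optional sampling then gives $Z^k_t-M^k_t=\E[M^k_{T_n}-M^k_t|\F_t]$. Hence
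\[
|Z^k_t-M^k_t|\le2\,\E[\osc(M^k)|\F_t],\qquad t\le T.
\]
By right continuity and Doob's maximal inequality, $R_k:=(Z^k-M^k)^*\to0$ in probability. Also $\|R_k\|_2\le4\En(X)^{1/2}$, by \eqref{en} and Doob's $L^2$ inequality. Thus $\E[vR_k]\to0$ for every $v\in L^2$, and \eqref{dual} completes the proof.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{main}
Let $X$ be a Wiener functional of finite energy for which $\langle X,B\rangle^\delta$ exists.
\begin{enumerate}
\item[(a)] There is a unique $M^X\in\HH$ such that $N^X:=X-X_0-M^X$ satisfies $\langle N^X,B\rangle^\delta\equiv0$. Moreover, $M^{k,X}_t\to M^X_t$ weakly in $L^2$ for every $t\in[0,T]$.
\item[(b)] Suppose also that $\delta^kX\to X$ weakly in $\BB$. Then $M^{k,X}\to M^X$ and $N^{k,X}\to N^X$ weakly in $\BB$ if and only if $X$ has continuous paths on $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Every $W\in\HH$ has the form $\int K\,dB$ with $K\in L^2(\lambda\times\PP)$ predictable. By Propositions~\ref{p1} and~\ref{p2},
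\[
\langle X-X_0-W,B\rangle^\delta_t=\int_0^t(H_s-K_s)\,ds.
\]
This vanishes for all $t$ exactly when $K=H$ a.e. So $M^X=\int H\,dB$ is the unique solution, and Proposition~\ref{p3} gives the convergence.

(b) If $X$ is continuous, then $M^{k,X}\to M^X$ by Proposition~\ref{p4}, and so $N^{k,X}=\delta^kX-X_0-M^{k,X}\to N^X$. Conversely, the continuous processes form a closed, hence weakly closed, subspace of $\BB$, and it contains every $N^{k,X}$. If $N^{k,X}\to N^X$ weakly, then $N^X$ is continuous, and so is $X=X_0+M^X+N^X$.
\end{proof}

Continuity does not follow from the other hypotheses.

\begin{example}\label{ex}
Let $S=\inf\{t:|B_t|=1/2\}$ and $X_t=\one_{\{S\le t\}}$. For every $k\ge1$, $S$ is also the first time at which $|A^k|=1/2$. Hence $\delta^kX=X$, $\En(X)\le1$ and $|C^k_t|\le2^{-k}$. All the hypotheses of \cite[Theorem 3.1]{LO} hold. The functional
\[
\varphi(Y)=\E\big[(Y_S-Y_{S-})\one_{\{S\le T\}}\big]
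\]
is continuous on $\BB$ and vanishes on $\HH$, whereas $\varphi(M^{k,X})=\PP(S\le T)>0$ for every $k$. So no subsequence of $M^{k,X}$ converges weakly to an element of $\HH$.

This also contradicts the compactness statements \cite[Proposition 3.1]{LO} and \cite[Lemma 2.2]{LOc}, which assume only a bound on the energy. They therefore cannot take the place of Proposition~\ref{p4}.
\end{example}

\section{Consequences for the stochastic derivative}\label{s4}

Since $M^X$ was built from the limit of $\D^kX$, Theorem 4.1 and Corollary 4.1 of \cite{LO} need almost no further argument.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}(a), $\D^kX$ converges weakly in $L^2(\lambda\times\PP)$ to the It\^o integrand of $M^X$. In particular, if $F\in L^2(\F_T)$ and $X_t=\E[F|\F_t]$, then $F=\E F+\int_0^TH_s\,dB_s$, where $H$ is the weak limit of $\D^kX$.
\end{corollary}

\begin{proof}
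The first assertion is Proposition~\ref{p1}. For the second, \eqref{jump}, Jensen's inequality and the orthogonality of martingale increments give $\En(X)\le\E F^2$. By Proposition~\ref{p2}, $\langle X,B\rangle^\delta$ exists. Finally, $M^X=X-\E F$ by uniqueness.
\end{proof}

\end{document}
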